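# Poisson Reductions of the Dispersionless Modified KP Hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the constraints on the Lax operator of the dispersionless modified KP hierarchy to which its Hamiltonian structures restrict, that is, the prime Poisson ideals of the algebra of differential polynomials in its coefficients. We treat the first structure, the second structure, and the second structure with the Dirac term $1/m$ of Chang and Tu. No ansatz is made, and neither the order of the constraints nor the number of fields is bounded in advance. Every reduction of a second structure has a free-field realization built on a finite-dimensional Frobenius algebra, which gives a converse of the Kupershmidt-Wilson theorem. Bi-Hamiltonian reductions exist exactly when $m$ is a positive integer. They are indexed by partitions, and the Chang-Tu truncation is the smallest. We also determine the degenerations and the finite generation of the reduced algebras, and give examples.

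## I. Introduction

The dispersionless KP hierarchy and its modified version (dmKP) describe the evolution of a Laurent series with infinitely many coefficient functions [1]. Systems with finitely many fields, and the $w$-algebras attached to them, arise when this series is constrained. It is therefore natural to ask which constraints respect the Hamiltonian structures.

Li [2] found the bi-Hamiltonian structure of the dmKP hierarchy. Chang and Tu [3] truncated the Lax operator to $p^n+\dots+v_{-m}p^{-m}$ and obtained its second structure by Dirac reduction, which adds a term proportional to $1/m$. They identified the resulting algebra $w^{(n,m)}$ with the $w_{n+m}$-$U(1)$-Kac-Moody algebra and realized it by free fields through the Kupershmidt-Wilson (KW) theorem.

Many other Hamiltonian reductions are known in the dispersionless KP setting. Polynomial and rational Lax operators, including multiple zeros and poles, are treated in [4,5]. Rational and logarithmic ones occur in the theory of Frobenius manifolds [6–9]. For the Kupershmidt-Manin bracket [10] there are the multi-delta [11], waterbag [12] and Burby [13] reductions, which Oufar and Chandre [14] recently showed to be polynomial in flat coordinates. Each of these families starts from a chosen form of the Lax operator or of the distribution function. To our knowledge, no completeness theorem is available.

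In this paper we prove one. The main results are the following.

1. For each Hamiltonian structure, we list all irreducible systems of differential polynomial constraints to which it restricts (Theorem 1). The list consists of superpositions of the known types of singularity.
2. We list those to which both structures restrict (Theorem 2). The truncation of [3] is the first member of an infinite family and lies in all the others.
3. For finite $m$ and fixed exponents, we determine the inclusions between reductions and show that the $w$-algebras of [3] are the only freely generated reduced algebras (Theorem 3).

The closest classification known to us is that of Petukhov and Sierra [15] for the symmetric algebras of the Witt and Virasoro algebras. There, as here, a nonzero Poisson ideal forces a finite-support condition. Their algebras are ordinary Poisson algebras, whereas ours carry local field-theoretic brackets.

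We first fix the notation. For Laurent series $A=\sum_{i\le i_0}a_ip^i$ we put
$$
[[A,B]]=A_pB_x-A_xB_p,\qquad \operatorname{res}A=a_{-1}.
$$
Subscripts such as $\ge k$ and $<k$ select powers of $p$, and a prime or $\partial$ denotes the $x$-derivative. We shall use the identity
$$
\operatorname{res}[[A,B]]=\partial\operatorname{res}(A_pB).\tag{1.1}
$$
The algebra of differential polynomials in $u_1,u_2,\dots$ over a ring $R$ is written $R\{u_1,u_2,\dots\}$. The ground field is $\mathbb C$.

The plan is as follows. Section II defines the Hamiltonian structures and their reductions. Section III brings them to two standard forms. Section IV proves the KW theorem and its converse. Section V classifies the bi-Hamiltonian reductions, and Section VI studies the reduced algebras. Examples and remarks follow in Sections VII and VIII.

## II. Bi-Hamiltonian structures

Fix an integer $n\ge1$ and let
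$$
K=p^n+v_{n-1}p^{n-1}+v_{n-2}p^{n-2}+\cdots,\qquad \mathcal V=\mathbb C\{v_{n-1},v_{n-2},\dots\}.
$$
The dmKP flows are $K_{t_k}=[[B_k,K]]$ with $B_k=(K^{k/n})_{\ge1}$. Consider the Hamiltonian maps
$$
J_2^{(n,m)}(X)=[[K,X]]_{\ge-1}K-[[K,(KX)_{\ge1}]]+\frac1m[[K,\operatorname{res}(K_pX)]],\tag{2.1}
$$
$$
J_1(X)=[[K,X]]_{\ge-1}-[[K,X_{\ge1}]].\tag{2.2}
$$
As in [3], the brackets are $\{v_i(x),v_j(y)\}=-J_{ij}\,\delta(x-y)$.

For $m=\infty$ these are Li's structures. By (1.1), formula (2.1) is the map derived in [3] for the truncated operator. We use it on the *untruncated* operator, for any $m\in\mathbb C\setminus\{0\}$ or $m=\infty$.

It is still Hamiltonian there. Each instance of skew-symmetry or of the Jacobi identity involves finitely many $v_i$ and is polynomial in $1/m$. It holds for all large integers $m$ by [3], and hence for all $m$. The shift $K\mapsto K+\lambda$ changes $J_2^{(n,m)}$ into $J_2^{(n,m)}+\lambda J_1$, so the two maps are compatible. Since $\operatorname{res}(K_pK^{k/n-1})=0$, we have
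$$
J_2^{(n,m)}(K^{k/n-1})=J_1(K^{k/n})=[[B_k,K]].
$$
Thus each value of $m$ gives a bi-Hamiltonian structure for the whole hierarchy.

Let $J$ be one of these maps and let $\xi$ be a new differential indeterminate. Suppose that the coefficients of $X$ are linear forms in $\xi,\xi',\dots$ over $\mathcal V$. Let $D_X:\mathcal V\to\mathcal V\{\xi\}$ be the derivation that commutes with $\partial$ and satisfies $D_XK=J(X)$. A differential ideal $\mathfrak a\subset\mathcal V$ is called *Poisson* if
$$
D_X\mathfrak a\subset\mathfrak a\,\mathcal V\{\xi\}\quad\text{for all such }X.
$$
It suffices to check this for $X=\xi p^j$, since the general case follows by substituting for $\xi$ and adding. The condition says that the bracket descends to $\mathcal V/\mathfrak a$; in the language of [16], $\mathfrak a$ is a Poisson vertex algebra ideal.

By a **reduction** we mean a nonzero prime Poisson ideal. It is **bi-Hamiltonian** if it is Poisson for both (2.1) and (2.2). The Lax flows are Hamiltonian, so they restrict to every reduction.

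We shall use three standard facts.

**(F1)** In characteristic zero, the largest ideal that lies in a given prime ideal and is stable under a given set of derivations is prime [17, Lemma 3.3.2]. Apply this to $\partial$ and the coefficients of the $\xi^{(s)}$ in the $D_X$. It follows that every proper Poisson ideal lies in a prime Poisson ideal, and that a radical Poisson ideal is an intersection of prime ones. The same holds for two brackets simultaneously.

**(F2)** By Taylor's formula, an ideal of a polynomial ring over a $\mathbb Q$-algebra $R$ that is stable under all partial derivatives is generated by its intersection with $R$.

**(F3)** Let $\mathfrak p$ be a prime Poisson ideal, and let $\mathcal F$ be an algebraic closure of the fraction field of the quotient. Then $\partial$ and the $D_X$ extend uniquely to $\mathcal F$, and they still commute. Substituting $c\xi$ for $\xi$ allows $X$ to have coefficients over $\mathcal F$. We call $\mathcal F$ the *generic point* of $\mathfrak p$.

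## III. Poisson algebras

We now bring the Hamiltonian maps to two standard forms. For $\sigma=0,1$ let $\mathcal M_\sigma=\mathbb C\{I_k:k>\sigma\}$, and put
$$
\Phi=N\log p-\sum_{k\ge1}\frac{I_k}{k}p^{-k}\quad(\sigma=0),\qquad\qquad
\Phi=-\sum_{k\ge2}\frac{I_k}{k}p^{-k}\quad(\sigma=1).
$$
Here $N$ is a constant, and $I_0=N$ when $\sigma=0$. Write $\rho=\Phi_p=\sum_k I_kp^{-k-1}$.

For a polynomial $h(p)$ that is divisible by $p^\sigma$ and linear in $\xi$, define a derivation commuting with $\partial$ by
$$
\delta_h\Phi=[[\Phi,h]]_{<-\sigma}.\tag{3.1}
$$
For $h=\xi p^j$ with $j\ge\sigma$, this reads
$$
\delta_hI_k=-kI_{k+j-1}\,\xi'-\frac{kj}{k+j-1}\,I'_{k+j-1}\,\xi,\tag{3.2}
$$
where the last term is absent if $j=0$. A differential ideal of $\mathcal M_\sigma$ is called Poisson if it is stable under all $\delta_h$. For $\sigma=N=0$, the variables $-I_{k+1}/(k+1)$ are the moments of the Kupershmidt-Manin bracket.

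Put $\ell=\log K$ and $Y=KX$, and let $Y_0$ be the constant term of $Y$. Since $[[K,X]]=[[\ell,Y]]$ and $[[\ell,Y_{\le0}]]_{\ge-1}=nY_0'p^{-1}$, formula (2.1) becomes
$$
D_X\ell=-[[\ell,Y_{\ge1}]]_{\le-2}+nY_0'p^{-1}+\frac1m\,\ell_p\,\partial\operatorname{res}(\ell_pY).\tag{3.3}
$$
There are three cases.

**(a) The second structure with $m$ finite.** Take $\Phi=\log(p^mK)$ and $N=n+m$, so that $\mathcal V=\mathcal M_0$. Set
$$
h=-Y_{\ge1}+\frac1m\operatorname{res}(\ell_pY)=-Y_{\ge0}+\frac1m\operatorname{res}(\rho Y).\tag{3.4}
$$
By (1.1),
$$
[[\Phi,h]]_{<0}=-[[\ell,Y_{\ge1}]]_{\le-2}-p^{-1}\partial\operatorname{res}(\ell_pY_{\ge1})+\Big(\frac{\ell_p}{m}+\frac1p\Big)\partial\operatorname{res}(\ell_pY).
$$
This equals (3.3), because $\operatorname{res}(\ell_pY)=\operatorname{res}(\ell_pY_{\ge1})+nY_0$. Hence $D_X=\delta_h$. Since $n/m\ne0$, equation (3.4) can be solved for $Y_{\ge0}$ given any $h$. The two notions of Poisson ideal therefore agree.

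**(b) The second structure with $m=\infty$.** Take $\Phi=\ell_{\le-2}$, so that $\mathcal V=\mathcal M_1\{v_{n-1}\}$. Then (3.3) splits as
$$
D_X\Phi=[[\Phi,-Y_{\ge1}]]_{\le-2},\qquad D_Xv_{n-1}=nY_0'.\tag{3.5}
$$

**(c) The first structure.** Take $\Phi=K_{\le-2}$, so that $\mathcal V=\mathcal M_1\{v_{n-1},\dots,v_{-1}\}$. Then (2.2) splits as
$$
D_X\Phi=[[\Phi,-X_{\ge1}]]_{\le-2},\qquad D_XK_{\ge-1}=[[K,X_{\le0}]]_{\ge-1}.\tag{3.6}
$$

In cases (b) and (c) the extra generators, which we call $u_b$, cannot be constrained. To see this, note that for each index $c$ there is an $X$ with
$$
D_X\mathcal M_1=0,\qquad D_Xu_b=\delta_{bc}\,\xi'+\gamma_b\,\xi\qquad(\gamma_b\in\mathcal V).
$$
In case (b), take $Y=\xi/n$. In case (c), take $X=\xi g$ with $g$ a suitable combination of $p^{-n},\dots,p^0$. Such a $g$ exists because $g\mapsto(gK_p)_{\ge-1}$ is triangular with diagonal entries $n$.

The coefficient of $\xi^{(s+1)}$ in $D_XF$ is then $\partial F/\partial u_c^{(s)}$ plus a combination of the $\partial F/\partial u_b^{(s')}$ with $s'>s$. By descending induction on $s$, a Poisson ideal is stable under all $\partial/\partial u_c^{(s)}$. By (F2), it is generated by its intersection with $\mathcal M_1$.

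Conversely, (3.5) and (3.6) show that every Poisson ideal of $\mathcal M_1$ generates a Poisson ideal of $\mathcal V$. All three classification problems thus reduce to that for $\mathcal M_\sigma$.

## IV. KW theorem and free-field realizations

In the usual KW theorem the Miura variables are the zeros of the Lax operator. We replace them by a single field with values in a finite-dimensional algebra. Algebra-valued fields are used for a different purpose in [18]; here the Lax operator remains scalar. The coordinates below are modelled on the flat coordinates of [6,8].

For $r\ge0$, let $\mathcal A_{r,\alpha}=\mathbb C[w]/(w^{r+1})$, with the linear form
$$
\tau\Big(\sum_k c_kw^k\Big)=\begin{cases}\alpha c_0,&r=0,\\ \alpha c_0+c_r,&r\ge1.\end{cases}
$$
The pairing $\tau(fg)$ is nondegenerate unless $r=\alpha=0$.

For $r\ge1$, let $\mathcal A_r^*=w\mathbb C[w]/w^r\mathbb C[w]$. On it we write $\tau(fg)$ for the coefficient of $w^r$ in the product of representatives of $f$ and $g$. This pairing is well defined and nondegenerate. Note that $\mathcal A_1^*=0$.

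A **type** $(\mathbf r,Z)$ consists of the following data:

- integers $r_1,\dots,r_l\ge0$, where $l\ge0$, and also an integer $r_0\ge1$ if $\sigma=1$;
- an irreducible closed subvariety $Z\subset\mathbb C^l$, with coordinates $\alpha_1,\dots,\alpha_l$.

We require that $\alpha_i$ does not vanish identically on $Z$ when $r_i=0$, and that $\sum_i\alpha_i=N$ on $Z$ when $\sigma=0$. The $\alpha_i$ are treated as constants. The basic case is that $Z$ is a point.

Let $\mathcal E=\bigoplus_{i=1}^l\mathcal A_{r_i,\alpha_i}$, with the additional summand $\mathcal A^*_{r_0}$ if $\sigma=1$. Consider an $\mathcal E$-valued field $\phi$ with blocks
$$
\phi_i=a_i+t_{i1}w+\dots+t_{ir_i}w^{r_i},\qquad \phi_0=t_{01}w+\dots+t_{0,r_0-1}w^{r_0-1}.
$$
Denote its components collectively by $\phi^\mu$. The Miura map is
$$
\pi:\mathcal M_\sigma\to\mathbb C[Z]\{\phi^\mu\},\qquad I_k\mapsto\tau(\phi^k).\tag{4.1}
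$$

**Theorem 1.** *The map $(\mathbf r,Z)\mapsto\ker\pi$ is a bijection from the set of types, taken up to permutation of the indices $1,\dots,l$, onto the set of nonzero prime Poisson ideals of $\mathcal M_\sigma$.*

We first prove the direct part. Define derivations of $\mathbb C[Z]\{\phi^\mu\}$ by $\delta_h\alpha_i=0$ and
$$
\delta_h\phi=-\partial\big(h(\phi)\big).\tag{4.2}
$$
For $h=\xi p^j$ they give
$$
\delta_h\tau(\phi^k)=-k\,\tau\big(\phi^{k-1}\partial(\xi\phi^j)\big),\tag{4.3}
$$
which is (3.2). Hence $\ker\pi$ is a prime Poisson ideal. It is nonzero, since it contains the Hankel determinant $\det(I_{i+j+2})_{0\le i,j\le\dim\mathcal E}$.

Next we compute $\rho$. The block $\phi_i$ contributes
$$
\sum_{k\ge0}\tau(\phi_i^k)p^{-k-1}=\sum_{j=0}^{r_i}\frac{c_{ij}}{(p-a_i)^{j+1}},\qquad c_{ij}=\tau\big((\phi_i-a_i)^j\big).\tag{4.4}
$$
Here $c_{i0}=\alpha_i$. For $r=r_i\ge1$ we have
$$
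c_{ir}=t_{i1}^r,\qquad c_{ij}=j\,t_{i1}^{j-1}t_{i,r-j+1}+(\text{a polynomial in }t_{i1},\dots,t_{i,r-j})\quad(1\le j<r).\tag{4.5}
$$
The block $\phi_0$ contributes $\sum_{j=2}^{r_0}c_{0j}p^{-j-1}$, with the same formulas (4.5). For $\sigma=1$, the terms in $p^{-1}$ and $p^{-2}$ of the total are to be removed.

The system (4.5) is triangular. It can be solved for the $t_{ij}$ over an algebraically closed field whenever the top coefficient $c_{ir}$ is nonzero.

Formula (4.4) also shows that $\ker\pi$ determines the type. At the generic point, the nonzero poles of $\rho$ are the $a_i$, with orders $r_i+1$ and residues $\alpha_i$. The variety $Z$ is the locus of these residues over $\mathbb C$. For $\sigma=1$, the integer $r_0$ is the least $r\ge1$ such that the pole at $0$ has order at most $r+1$.

We turn to the converse. Let $\mathfrak p\ne0$ be a prime Poisson ideal with generic point $\mathcal F$.

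*Step 1: $\rho$ is rational over $\mathcal F$.* Choose $d$ such that $\mathfrak p$ contains a nonzero element involving only the $I_k$ with $k\le d$. Among such elements let $F$ have the least total degree. Let $s$ be the highest order of derivative in $F$, and put $f_k=\partial F/\partial I_k^{(s)}$. By minimality, the $f_k$ are not all zero in $\mathcal F$.

By (3.2), the coefficient of $\xi^{(s+1)}$ in $\delta_{\xi p^j}F$ is $-\sum_kkf_kI_{k+j-1}$. It vanishes in $\mathcal F$, so
$$
\operatorname{res}(p^jQ\rho)=0\quad\text{for all }j\ge\sigma,\qquad\text{where }Q=\sum_kkf_kp^{k-1}\ne0.
$$
Thus $p^\sigma Q\rho$ is a polynomial. Hence $\rho$ is rational, with a denominator of degree at most $d$.

*Step 2: the residues are constant.* Since $\rho$ is rational, so are $\rho_x$ and $\delta_h\rho$. By (3.1), the coefficient of $\xi$ in $\delta_{\xi p^2}\rho$ is
$$
-2\,\partial_p\big((p\Phi_x)_{<-\sigma}\big).
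$$
This differs from $-2(\Phi_x+p\rho_x)$ by a Laurent polynomial. Therefore $\Phi_x$ is rational, and then so is $[[\Phi,h]]_{<-\sigma}$ for every $h$.

It follows that $\rho_x$ and $\delta_h\rho$ are $p$-derivatives of rational functions, and so have no residues. On the other hand, if $\rho$ has residue $\alpha$ at a pole, then $\rho_x$ and $\delta_h\rho$ have residues $\alpha'$ and $\delta_h\alpha$ there. Hence $\alpha'=\delta_h\alpha=0$.

*Step 3: construction of $\phi$.* Let $a_1,\dots,a_l\in\mathcal F$ be the distinct poles of $\rho$, omitting the pole at $0$ if $\sigma=1$. Let $r_i+1$ be their orders and $\alpha_i$ their residues, and define $r_0$ as above. Solving (4.5), we obtain $\phi\in\mathcal E\otimes\mathcal F$ such that $I_k=\tau(\phi^k)$ for $k>\sigma$. If $\sigma=0$, then also $\sum_i\alpha_i=N$.

The pairing on $\mathcal E\otimes\mathcal F$ is nondegenerate, because a simple pole has a nonzero residue. Every $t_{i1}$ that occurs is nonzero. The $a_i$ are distinct, and they are nonzero if $\sigma=1$. By the Chinese remainder theorem,
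$$
\text{the powers }\phi^j\text{ with }j\ge\sigma\text{ span }\mathcal E\otimes\mathcal F.\tag{4.6}
$$

By Step 2, $\tau$ commutes with $\partial$ and with $\delta_h$. We may therefore compute $\delta_hI_k$ both by the chain rule and by (3.2), written in the form (4.3). Comparing the results gives
$$
\tau\Big(\phi^{k-1}\big(\delta_h\phi+\partial(h(\phi))\big)\Big)=0\qquad(k>\sigma).
$$
By (4.6) and nondegeneracy, (4.2) holds in $\mathcal F$.

*Step 4: there are no further relations.* Let $Z$ be the variety defined by all polynomial relations among $\alpha_1,\dots,\alpha_l$ over $\mathbb C$. Evaluation gives a differential homomorphism
$$
\chi:\mathbb C[Z]\{\phi^\mu\}\to\mathcal F.
$$
It is injective on $\mathbb C[Z]$, and $\mathfrak p=\ker(\chi\pi)$.

Let $e_\mu$ be the basis vector of $\mathcal E$ corresponding to $\phi^\mu$. By (4.6), there is $g\in p^\sigma\mathcal F[p]$ with $g(\phi)=e_\mu$. Then (4.2) gives $\delta_{\xi g}\phi=-\xi'e_\mu$. If $\chi(G)=0$, applying $\delta_{\xi g}$ yields
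$$
\sum_s\chi\Big(\frac{\partial G}{\partial(\phi^\mu)^{(s)}}\Big)\,\xi^{(s+1)}=0.
$$
So $\ker\chi$ is stable under all partial derivatives, and it is zero by (F2). Hence $\mathfrak p=\ker\pi$, which proves Theorem 1. $\square$

Let us express the result in terms of $K$. Put $b_{ij}=-c_{ij}/j$ and
$$
\Psi=\sum_{i=1}^l\Big[\alpha_i\log\Big(1-\frac{a_i}{p}\Big)+\sum_{j=1}^{r_i}\frac{b_{ij}}{(p-a_i)^j}\Big].
$$
By Section III, the complete lists of reductions are
$$
\text{for }J_2^{(n,m)},\ m\text{ finite}:\qquad K=p^ne^{\Psi},\qquad \sum_i\alpha_i=n+m;\tag{4.7}
$$
$$
\text{for }J_2^{(n,\infty)}:\qquad K=p^n\exp\Big(\sum_{j=1}^{r_0}b_{0j}p^{-j}+\Psi\Big);\tag{4.8}
$$
$$
\text{for }J_1:\qquad K=p^n+\dots+v_0+\sum_{j=1}^{r_0}b_{0j}p^{-j}+\Psi.\tag{4.9}
$$
In each case $\alpha$ ranges over $Z$, and all the other coefficients are unconstrained fields. In particular, every reduction has finitely many fields.

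The components of $\phi$ are free fields. Indeed, if a functional $H$ has variation $\int\operatorname{res}(Y\,d\Phi)$, then its gradient with respect to $\phi$ and the pairing $\tau$ is
$$
\nabla H=-Y_{\ge\sigma}(\phi).
$$
In case (a), equation (3.4) gives $h(\phi)=\nabla H-\frac1m\tau(\nabla H)$. Then (4.2) says that
$$
\{\phi^\mu(x),\phi^\nu(y)\}=\Big(\eta^{\mu\nu}-\frac1m\,1^\mu1^\nu\Big)\partial\,\delta(x-y).\tag{4.10}
$$
Here $\eta^{\mu\nu}$ is the inverse of the matrix $\tau(e_\mu e_\nu)$, and $1^\mu$ are the components of the unit. The matrix in (4.10) is nondegenerate, because $1-\tau(1)/m=-n/m\ne0$.

In cases (b) and (c) we have $h(\phi)=\nabla H$, so (4.10) holds without the $1/m$ term. In case (b), the remaining field $v_{n-1}$ is also free, with bracket $-n\,\partial\,\delta(x-y)$. The KW theorem of [3] is the special case of (4.10) in which all $r_i=0$ and the $\alpha_i$ are positive integers, with Miura variables $-a_i$.

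Theorem 1 also describes the radical Poisson ideals. If $\mathfrak a\ne0$ is such an ideal, the degree bound in Step 1 leaves only finitely many $\mathbf r$ for the prime Poisson ideals containing it. For each $\mathbf r$, the values of $\alpha$ with $\pi(\mathfrak a)=0$ form a closed set. Each of its finitely many components gives a prime Poisson ideal containing $\mathfrak a$, and every prime Poisson ideal containing $\mathfrak a$ contains one of these. By (F1), $\mathfrak a$ is a finite intersection of reductions.

## V. Bi-Hamiltonian reductions

We now impose both Hamiltonian structures.

**Theorem 2.** *The pair $(J_2^{(n,m)},J_1)$ has a nonzero proper common Poisson ideal if and only if $m$ is a positive integer. In that case, the bi-Hamiltonian reductions are in bijection with the partitions $m_1\ge\dots\ge m_s\ge1$, $s\ge0$. They are given by*
$$
K=\frac{A(p)}{p^m\prod_{j=1}^s(p-\psi_j)^{m_j}},\tag{5.1}
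$$
*where $A$ is a general monic polynomial of degree $n+m+\sum_jm_j$ and the $\psi_j$ are unconstrained fields. The empty partition gives the truncation of [3]. Its ideal contains every proper common Poisson ideal.*

By (F1) it is enough to consider prime ideals. Let $\mathfrak p$ be a bi-Hamiltonian reduction with generic point $\mathcal F$. Theorem 1, applied to $J_1$, shows that $K_p$ is rational. Applied to $J_2^{(n,m)}$, it shows that $K_p/K$ is rational. Their quotient $K$ is therefore rational.

Suppose first that $m=\infty$. Write $K=\prod_i(p-z_i)^{k_i}$ with distinct $z_i\in\mathcal F$ and nonzero integers $k_i$. Taking $Y=\xi$ in (3.3) gives
$$
-\sum_i\frac{k_i\,D_Xz_i}{p-z_i}=\frac{n\xi'}{p}.
$$
So some $z_i$ is zero while $D_Xz_i\ne0$, which is impossible.

Now let $m$ be finite. The function $K_p/K=\rho-m/p$ has only simple poles, with integer residues. By Theorem 1, the poles $a_i$ of $\rho$ are nonzero. Hence $m\in\mathbb Z$, all $r_i=0$, all $\alpha_i\in\mathbb Z\setminus\{0\}$, and
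$$
K=p^{-m}\prod_i(p-a_i)^{\alpha_i}.
$$
By (2.2), $J_1(\xi p^{-n})=n\xi'p^{-1}$. Let $D$ be the corresponding derivation of $\mathcal F$. Computing $DK/K$ in two ways, we obtain
$$
-\sum_i\frac{\alpha_i\,Da_i}{p-a_i}=n\xi'\,p^{m-1}\prod_i(p-a_i)^{-\alpha_i}.\tag{5.2}
$$
The left side is regular at $0$ and has at most simple poles. Therefore $m\ge1$, and $\alpha_i\le1$ for all $i$. This is the form (5.1), with the negative exponents written as $-m_j$.

Conversely, the ideal of (5.1) is Poisson for $J_2^{(n,m)}$ by Theorem 1. Using the coefficients of $A$ in place of its zeros does not change the ideal, since elementary symmetric functions are differentially independent. The ideal is stable under $K\mapsto K+\lambda$, because this shift is induced by
$$
A\mapsto A+\lambda p^m\prod_j(p-\psi_j)^{m_j}.
$$
Hence it is Poisson for $J_2^{(n,m)}+\lambda J_1$, and so for $J_1$.

Different partitions give different types, and hence different ideals. Finally, the substitution $A=A_0\prod_j(p-\psi_j)^{m_j}$ specializes (5.1) to the general truncated operator $A_0/p^m$. So the ideal of the truncation contains all the others. $\square$

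In particular, Li's pair has no bi-Hamiltonian reduction at all, so some modification such as the Dirac term of [3] is unavoidable. For negative $m$ the two structures cannot be restricted simultaneously, whatever constraints are chosen. This explains the second Dirac reduction that was needed in [3] for that case.

## VI. Reduced Poisson algebras

In this section $m$ is finite and $Z$ is a point. A type is then a finite multiset $\Gamma$ of pairs $(r_i,\alpha_i)\ne(0,0)$ with $\sum_i\alpha_i=n+m$. Let $\mathfrak p_\Gamma$ be its ideal, and put $\mathcal Q_\Gamma=\mathcal V/\mathfrak p_\Gamma$.

**Theorem 3.**

*(i) We have $\mathfrak p_\Gamma\subset\mathfrak p_{\Gamma'}$ if and only if $\Gamma'$ is obtained from $\Gamma$ by a sequence of the following moves: replacing two pairs by their sum, lowering a positive $r_i$ by one, and deleting a pair $(0,0)$.*

*(ii) The differential algebra $\mathcal Q_\Gamma$ is finitely generated if and only if no nonempty subfamily of the $\alpha_i$ has sum zero.*

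*(iii) It is an algebra of differential polynomials in finitely many variables if and only if all $r_i=0$ and all $\alpha_i$ are equal.*

When all $r_i=0$, part (ii) is the familiar criterion for algebras of generalized power sums; see [19].

Put $r=\sum_ir_i$ and $d=l+r=\dim\mathcal E$. We use the parametrization
$$
\Phi=\sum_i\alpha_i\log(p-a_i)+\frac{S(p)}{\prod_i(p-a_i)^{r_i}},\qquad S=s_1p^{r-1}+\dots+s_r.\tag{6.1}
$$
By (4.5), the polynomial map $\phi\mapsto(a,s)$ is dominant between spaces of dimension $d$. Its Jacobian is therefore nonzero, so it induces an injection of differential polynomial algebras. Thus $\mathfrak p_\Gamma$ is also the kernel of the map $\mathcal V\to\mathbb C\{a,s\}$ defined by (6.1). Part (i) is proved from this description in Appendix A.

For (ii) and (iii), let $R=\mathbb C[I_1,I_2,\dots]\subset\mathbb C[a,s]$. Give $a_i$ weight $1$ and $s_j$ weight $j$. Then $I_k$ has weight $k$; let $R_+$ be the ideal of elements of positive weight.

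Grading $\mathcal Q_\Gamma$ by the number of derivatives shows that $R$ is its quotient by the ideal generated by $\partial\mathcal Q_\Gamma$. Hence $\mathcal Q_\Gamma$ is finitely generated exactly when $R$ is. If $\mathcal Q_\Gamma$ is free, then $R$ is a polynomial ring.

Suppose that $\sum_{i\in T}\alpha_i=0$ for some nonempty set $T$. Let $e_T\in\mathcal E$ be the sum of the units of the blocks in $T$. At $\phi=e_T$ every $I_k$ with $k\ge1$ vanishes, while
$$
dI_k=k\,\tau(e_T\,d\phi)\ne0.
$$
Elements of $R_+^2$ have zero differential at this point, so no $I_k$ lies in $R_+^2$. Hence $R$ needs a generator in every positive weight.

Suppose instead that no such $T$ exists. At a common zero of all the $I_k$ we have $\rho=(n+m)/p$. The residue of $\rho$ at a nonzero $a_i$ would be a nonempty partial sum of the exponents, so all $a_i$ vanish. Then $S=0$ as well. Thus finitely many $I_k$ have the origin as their only common zero. It follows that $\mathbb C[a,s]$, and hence $R$, is a finite module over the ring they generate. This proves (ii).

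Now assume that $R$ is a polynomial ring. Since $dI_k=k\,\tau(\phi^{k-1}d\phi)$ and $1,\phi,\dots,\phi^{d-1}$ is a basis of $\mathcal E$ for generic $\phi$, the elements $I_1,\dots,I_d$ are algebraically independent. None of them therefore lies in $R_+^2$. As $\dim R_+/R_+^2=d$, we get $R=\mathbb C[I_1,\dots,I_d]$.

By the proof of (ii), the map $(a,s)\mapsto(I_1,\dots,I_d)$ is finite. Its degree is the ratio of the products of the weights, namely $d!/r!$. Two points of a generic fibre have the same $\rho$, so they differ by a permutation of the $a_i$ that preserves the pairs $(r_i,\alpha_i)$. Hence
$$
\frac{(l+r)!}{r!}\le l!.
$$
This forces $r=0$. Equality then holds, so every permutation occurs and all $\alpha_i$ are equal.

Conversely, if all $r_i=0$ and all $\alpha_i=\alpha$, then $p^mK=P^\alpha$ for a general monic polynomial $P$ of degree $l$. The coefficients of $P$ generate $\mathcal Q_\Gamma$ freely. This proves (iii). $\square$

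In case (iii), the bracket (4.10) is $\alpha^{-1}$ times that of [3], with $1/m$ replaced by $\alpha/m$. So the $w_l$-$U(1)$-Kac-Moody algebras are the only freely generated algebras among the $\mathcal Q_\Gamma$.

If $s\ge1$ in (5.1), then one pole together with $m_1$ simple zeros has total exponent zero. By (ii), the truncation is therefore the only finitely generated bi-Hamiltonian reduction.

## VII. Examples

**Example 1.** For the truncated operator, $p^mK$ is a polynomial. The prime Poisson ideals of $w^{(n,m)}$ therefore have all $r_i=0$ and positive integer exponents. They correspond to the partitions of $n+m$, ordered by merging parts. Hence the factorizations used in [3] exhaust the reductions of $w^{(n,m)}$.

For the generalized Benney operator $K=p^2+v_1p+v_0+v_{-1}p^{-1}$ we obtain the chain
$$
(1,1,1),\qquad(2,1),\qquad(3).
$$
By Theorem 2, the first structure does not restrict to the last two.

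**Example 2.** Take $m$ finite, $l=r_1=1$ and $\phi=a+bw$. With $N=n+m$ we have
$$
K=p^{-m}(p-a)^Ne^{-b/(p-a)},\qquad I_k=Na^k+ka^{k-1}b.
$$
Omitting the factor $\partial\,\delta(x-y)$, formula (4.10) gives
$$
\{a,a\}=-\frac1m,\qquad\{a,b\}=1,\qquad\{b,b\}=-N.
$$
By (3.4) and (4.2), the Lax flows are $\phi_{t_k}=\partial B_k(\phi)$. For $n=1$, the first nontrivial one is
$$
a_{t_2}=(a^2+2v_0a)_x,\qquad b_{t_2}=(2ab+2v_0b)_x,\qquad v_0=-Na-b.
$$
This Lax operator has an essential singularity, so it is not covered by the factorizations in [3,5].

**Example 3.** For $n=m=1$, the partition $(1)$ in Theorem 2 gives the four-field bi-Hamiltonian system with
$$
K=p+v_0+\frac{c_1}{p}+\frac{c_2}{p-\psi}=\frac{(p-a_1)(p-a_2)(p-a_3)}{p\,(p-\psi)}.
$$
In the fields $(a_1,a_2,a_3,\psi)$, the matrix of the second bracket is $\operatorname{diag}(1,1,1,-1)$ minus the matrix all of whose entries are $1$.

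**Example 4.** Let $M$ be a positive integer. By (4.8), Li's second structure restricts to
$$
K=p^{-M}e^{b/p}\prod_{i=1}^{n+M}(p-a_i),\qquad b=v_{n-1}+\sum_ia_i.
$$
In the notation of Example 2,
$$
\{a_i,a_j\}=\delta_{ij},\qquad\{b,a_i\}=1,\qquad\{b,b\}=M.
$$
Dirac reduction by the single constraint $b=0$ gives $\{a_i,a_j\}=\delta_{ij}-1/M$. This recovers the free-field bracket of [3] from an exact reduction with one more field.

## VIII. Concluding remarks

We have determined all reductions of the first and second Hamiltonian structures of the dmKP hierarchy, and all reductions common to both. Every reduction of a second structure comes from the KW construction, once the zeros of the Lax operator are replaced by a field with values in a Frobenius algebra. For positive $m$, the truncation of Chang and Tu is characterized intrinsically, as the smallest bi-Hamiltonian reduction and as the only finitely generated one.

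Our results concern constraints to which a bracket restricts. They do not classify general Dirac reductions. Nor do they classify the reductions of the Lax flows alone, which already depend on arbitrary functions in the dispersionless KP case [20]. We have also left aside non-radical Poisson ideals. For instance, it would be interesting to know whether the Hankel determinants of Section IV of a given size generate a radical differential ideal.

## Appendix A: A proof of Theorem 3(i)

A sequence of moves from $\Gamma$ to $\Gamma'$ amounts to a division of the indices of $\Gamma$ into groups with two properties:

- each pair $(r'_j,\alpha'_j)$ of $\Gamma'$ has its own group, in which $\sum\alpha_i=\alpha'_j$ and $\sum r_i\ge r'_j$;
- every other group has $\sum\alpha_i=0$.

Given such a division, substitute in (6.1) $a_i=a'_j$ for $i$ in the group of $j$, and $a_i=0$ in the other groups. Also substitute
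$$
S=S'\,\frac{\prod_i(p-a_i)^{r_i}}{\prod_j(p-a_j')^{r'_j}},
$$
which is a polynomial of degree less than $r$. This turns the parametrization of $\Gamma$ into that of $\Gamma'$. Hence $\mathfrak p_\Gamma\subset\mathfrak p_{\Gamma'}$.

Conversely, assume that $\mathfrak p_\Gamma\subset\mathfrak p_{\Gamma'}$. We then have a homomorphism from $\mathcal Q_\Gamma$ to the generic point of $\mathfrak p_{\Gamma'}$, which is an algebraically closed field. By the extension theorem for places [21, Theorem 5.21], it extends to a valuation ring $\mathcal O$ of the fraction field of $\mathbb C\{a,s\}$, with kernel the maximal ideal $\mathfrak m$. Denote this extension by a bar. The coefficients of the series $\rho$ lie in $\mathcal O$, and $\bar\rho$ is the series of type $\Gamma'$.

Split $\rho=\rho_1+\rho_2$ into the partial fractions with $a_i\in\mathcal O$ and those with $a_i\notin\mathcal O$. Put
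$$
Q_1=\prod_{a_i\in\mathcal O}(p-a_i)^{r_i+1},\qquad Q_2=\prod_{a_i\notin\mathcal O}(1-p/a_i)^{r_i+1}.
$$
Both lie in $\mathcal O[p]$, and $Q_2\equiv1$ modulo $\mathfrak m$. So $Q_2$ is a unit in the finite $\mathcal O$-algebra $\mathcal O[p]/(Q_1)$, and $UQ_1+VQ_2=1$ for some $U,V\in\mathcal O[p]$.

Since $Q_1\rho_1$ and $Q_2\rho_2$ are polynomials, we get $\rho_1=(VQ_2\rho)_{<0}$. Thus $\rho_1$ and $\rho_2$ both have coefficients in $\mathcal O$. Reducing the identity $(Q_2\rho_2)_{<0}=0$ modulo $\mathfrak m$ gives $\bar\rho_2=0$. Its coefficient of $p^{-1}$ shows that $\sum_{a_i\notin\mathcal O}\alpha_i=0$. These indices, if there are any, form one group.

For the remaining indices, write
$$
\rho_1=\sum_{a_i\in\mathcal O}\frac{\alpha_i}{p-a_i}+\partial_p\,\frac{S_1}{\prod_{a_i\in\mathcal O}(p-a_i)^{r_i}},
$$
where the last fraction vanishes at infinity. The first sum has coefficients in $\mathcal O$, and $\mathcal O\supset\mathbb Q$. Hence the last fraction has coefficients in $\mathcal O$, and $S_1\in\mathcal O[p]$.

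We may therefore reduce this formula modulo $\mathfrak m$. Group the indices according to the value of $\bar a_i$. At each such value, $\bar\rho=\bar\rho_1$ has residue $\sum\alpha_i$ and a pole of order at most $1+\sum r_i$, the sums being taken over the group. It has no other poles. This is the required division. $\square$
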